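# Exact topological criteria and loss thresholds for non-Hermitian superfluidity in a three-dimensional spin-orbit-coupled Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-body loss turns the attraction in an ultracold Fermi gas into a complex coupling $U=U_1+i\gamma/2$. On a cubic lattice with Rashba spin-orbit coupling (SOC) and a Zeeman field $h$, the resulting mean-field phase diagram has been known only numerically. Here we treat it analytically. We find every momentum at which the excitation gap closes, and show that the criterion used so far locates only the centers of Fermi discs bounded by exceptional rings. We obtain the Chern number of every gapped $k_z$ plane and a closed-form necessary and sufficient condition for zero-energy Majorana surface arcs. At weak coupling we determine the asymptotic form of all solutions of the gap equation. The topological superfluid becomes metastable at $\gamma\simeq\pi\rho U_1^2/2$ and disappears at twice this rate, where $\rho$ is an explicit SOC-weighted density of states. For the conventional superfluid we prove existence and uniqueness bounds valid at all loss rates, and show that the threshold for its reentrance at strong loss is exactly $U_1=2h$.

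## I. Introduction

A quantum gas that exchanges particles with its surroundings evolves under a non-Hermitian Hamiltonian between loss events [1]. Ultracold atoms allow this physics to be studied in a controlled way, since both two-body loss [2,3] and synthetic SOC [4] can be engineered. Yamamoto *et al.* [5] formulated BCS theory for the resulting complex interaction. They found that loss first destroys superfluidity and then restores it through the quantum Zeno effect. Without SOC or a Zeeman field, the weak-coupling phase boundary is a semicircle in the complex coupling plane [5,6], and its shape on a lattice reflects the density of states [7]. The theory has since been extended to spin imbalance [8], $p$-wave and chiral pairing [9,10], and collective modes [11].

Less is known when SOC and a Zeeman field act together. In a closed system they make an $s$-wave superfluid topological [12,13], with Weyl nodes in three dimensions [14]. Zhu, Zhou and Zhong [15] added two-body loss on a cubic lattice. They numerically identified normal (N), superfluid (SF), metastable superfluid (MSF) and topological superfluid (TSF) phases, and located topological transitions from the gap at high-symmetry momenta. Their later work [16] concerns one-body loss in two dimensions. To our knowledge, three questions about the model of Ref. [15] remain open: where its gap closes in the full Brillouin zone, whether Majorana surface states survive the loss, and how much loss the TSF tolerates at weak coupling, where numerics is difficult.

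In this work we answer these questions within the same mean-field theory. Equation (8) is the complete gap-closing condition and corrects that of Ref. [15]. Equations (15) and (17) give the bulk and surface topology for every complex order parameter. Equation (21) gives the self-consistent weak-coupling phase diagram, which includes a metastable TSF. We also show how the Zeeman field limits reentrance.

Section II sets up the model. Section III treats the excitation gap, the conventional superfluid and the topological superfluid, in that order. Section IV summarizes the results, and the Appendix proves two integral estimates.

## II. Model Hamiltonian

We study

$$H=\sum_{\mathbf k}c_{\mathbf k}^\dagger\left(\xi+\mathbf s\cdot\boldsymbol\sigma-h\sigma_z\right)c_{\mathbf k}-U\sum_j n_{j\uparrow}n_{j\downarrow},\tag{1}$$

with $\xi=-2t(\cos k_x+\cos k_y+\cos k_z)-\mu$ and $\mathbf s=2\alpha(\sin k_y,-\sin k_x,0)$. Throughout, $t,\alpha,h,U_1>0$, $\gamma\ge0$, and $\mu$ is real and fixed. We write $\langle\cdot\rangle$ for the Brillouin-zone average and set

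$$s=|\mathbf s|,\qquad b=\sqrt{h^2+s^2},\qquad u=\xi^2-b^2 .$$

As in Refs. [5,15], we decouple the interaction in the zero-momentum pairing channel and choose the gauge in which both order parameters equal $\Delta=\Delta_1+i\Delta_2$. A superfluid has $\Delta_1\neq0$, and we take $\Delta_1>0$. In the basis $(c_{\mathbf k\uparrow},c_{\mathbf k\downarrow},c^\dagger_{-\mathbf k\downarrow},-c^\dagger_{-\mathbf k\uparrow})$ the Bogoliubov matrix is

$$M=(\xi+\mathbf s\cdot\boldsymbol\sigma)\tau_z-h\sigma_z+\Delta\tau_x .\tag{2}$$

A spin rotation about $z$ brings $\mathbf s$ to $(0,-p,0)$ with $|p|=s$. Then $M$ anticommutes with $\sigma_y\tau_y$, and in the common eigenbasis of $\sigma_y$ and $\tau_y$,

$$M=\begin{pmatrix}0&Q_-\\Q_+&0\end{pmatrix},\qquad Q_\pm=\begin{pmatrix}\xi-p\pm i\Delta&-h\\-h&\xi+p\mp i\Delta\end{pmatrix},\tag{3}$$

with $\det Q_\pm=\xi^2-h^2+(\Delta\pm ip)^2$.

Squaring Eq. (2) gives $M^2=\xi^2+b^2+\Delta^2+2(\xi\,\mathbf s\cdot\boldsymbol\sigma-h\xi\sigma_z\tau_z-h\Delta\sigma_z\tau_x)$. The three terms in parentheses anticommute, so the eigenvalues of $M$ are $\pm E_+$ and $\pm E_-$, where

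$$E_\pm=\sqrt{\xi^2+b^2+\Delta^2\pm2E_0},\qquad E_0=\sqrt{b^2\xi^2+h^2\Delta^2}.\tag{4}$$

All square roots have nonnegative real part. The sum $T=E_++E_-$ and the product $R=E_+E_-$ satisfy

$$T^2=2(\xi^2+b^2+\Delta^2+R),\qquad R^2=q_+q_-,\qquad q_\pm=u+\Delta^2\pm2is\Delta .\tag{5}$$

The zero-temperature gap equation [15] is $1/U=G(\Delta)\equiv\langle g\rangle$, with

$$g=\frac12\frac{\partial T}{\partial\Delta^2}=\sum_\pm\frac{1\pm h^2/E_0}{4E_\pm}=\frac1{2T}\left(1+\frac{u+\Delta^2+2s^2}{R}\right).\tag{6}$$

The real part of the condensation energy per site is

$$\Delta E=\operatorname{Re}\left[\Delta^2/U-\tfrac12\langle T-T_0\rangle\right],\qquad T_0=2\max(|\xi|,b).\tag{7}$$

Following Refs. [5,15], we call a solution stable if $\Delta E<0$ and metastable if $\Delta E>0$. The gas is normal if there is no solution with $\Delta_1>0$. Note that $G(\Delta^*)=G(\Delta)^*$.

## III. Phase Diagram

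### A. Closing of the excitation gap

We call the spectrum gapped at $\mathbf k$ if no eigenvalue has zero real part. Define

$$m_{\mathbf k}=b^2\xi^2-(h^2-\Delta_1^2)(h^2+\Delta_2^2).$$

*For $\Delta_1>0$ one has $\operatorname{Re}E_+>0$ everywhere, and*

$$\operatorname{Re}E_-=0\quad\Longleftrightarrow\quad m_{\mathbf k}=0\ \text{ and }\ s\le|\Delta_2| .\tag{8}$$

To prove this, first take $\Delta_2\ne0$. Then $E_0^2$ is not real, so $\operatorname{Re}E_0>0$ and $\operatorname{Im}E_0=h^2\Delta_1\Delta_2/\operatorname{Re}E_0$. Hence

$$\operatorname{Im}E_\pm^2=2\Delta_1\Delta_2\left(1\pm\frac{h^2}{\operatorname{Re}E_0}\right).\tag{9}$$

Thus $E_+^2$ is never real, and $E_-^2$ is real exactly when $E_0=h^2+i\Delta_1\Delta_2$. Squaring shows that this is the condition $m_{\mathbf k}=0$. Using it to eliminate $\xi^2$ gives

$$E_-^2=\frac{(s^2+\Delta_1^2)(s^2-\Delta_2^2)}{h^2+s^2},\tag{10}$$

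which is nonpositive exactly when $s\le|\Delta_2|$. For $\Delta_2=0$, $M$ is Hermitian with $E_+>0$, and $R^2=|q_+|^2$ vanishes exactly when $s=0$ and $m_{\mathbf k}=0$. This proves Eq. (8).

At $s=0$, Eq. (8) reduces to $h=\operatorname{Re}\sqrt{\xi^2+\Delta^2}$, the criterion of Ref. [15]. That criterion is sufficient but not necessary. A small $\Delta_2$ spreads each Weyl node into a *Fermi disc*, on which $E_-$ is purely imaginary. The rim of the disc is

$$s=|\Delta_2|,\qquad \xi^2=h^2-\Delta_1^2 .\tag{11}$$

On the rim, zero is a double eigenvalue. Only one of the blocks $Q_\pm$ is singular there, because their determinants differ by $4ip\Delta\neq0$. That block has rank one, since $h\ne0$. So $M$ has rank three and cannot be diagonalized. The rim is a Weyl exceptional ring, an object introduced for single-particle models in Ref. [17]. It lies at zero energy, unlike the rings of Ref. [16], where $E_+$ and $E_-$ merge.

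We shall also need that *$G$ is continuous for $\Delta_1>0$*. On compact subsets of this half-plane, $\operatorname{Re}T\ge\operatorname{Re}E_+$ is bounded away from zero, and

$$|R|^2\ge|\operatorname{Im}q_+\operatorname{Im}q_-|=4\Delta_1^2\,|s^2-\Delta_2^2| .$$

Hence $|g|\le\text{const}\,|s^2-\Delta_2^2|^{-1/2}$. The distribution of $s^2$ is a square-lattice density of states, whose only divergence is logarithmic, so $\langle|g|^{3/2}\rangle$ is locally bounded. By Eq. (8), $g$ is continuous at any given $\Delta$ for almost every $\mathbf k$. Vitali's convergence theorem gives the claim.

### B. Conventional superfluid and reentrance

For $\Delta_1>h$ we have $m_{\mathbf k}>0$, so the spectrum is fully gapped and $G$ is holomorphic. We call such solutions conventional. Put $\mathcal U=1/G$ and

$$U_-=\inf_{y\in\mathbb R}\operatorname{Re}\mathcal U(h+iy),\qquad U_+=\sup_{y\in\mathbb R}\operatorname{Re}\mathcal U(h+iy).$$

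*These thresholds satisfy $0<U_-\le2h\le U_+<\infty$, and:*

1. *A conventional solution exists for some $\gamma\geq0$ if and only if $U_1>U_-$.*
2. *For $U_1>U_+$ there is exactly one at every $\gamma\geq0$.*
3. *At fixed $U_1$ and sufficiently large $\gamma$, there is exactly one if $U_1>2h$ and none if $U_1<2h$.*

The main step is to show that $\operatorname{Re}g>0$ whenever $\Delta_1\ge h$ and $\xi\ne0$. By symmetry we may take $\Delta_2\ge0$. We use an elementary fact. If $\operatorname{Re}\zeta>0$, $\operatorname{Im}\zeta\geq0$ and $a\geq0$, then $\sqrt{\zeta^2+a}$ has argument in $[0,\arg\zeta]$, and its real part exceeds $\operatorname{Re}\zeta$ when $a>0$.

For $0<|\xi|\le h$, put $D=E_0/h$, so that $\operatorname{Re}D>h$. Equations (4) and (6) become

$$g=\frac1{4D}\sum_\pm\frac{D\pm h}{\sqrt{(D\pm h)^2+s^2(1-\xi^2/h^2)}} .$$

For $|\xi|>h$, put $r_\pm=[\Delta^2+(\sqrt{\xi^2-h^2}\pm s)^2]^{1/2}$. Equation (5) gives $R=r_+r_-$ and $T=\sqrt{(r_++r_-)^2+4h^2}$, first for real $\Delta$ and then by continuation. Therefore

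$$g=\frac14\left(\frac1{r_+}+\frac1{r_-}\right)\frac{r_++r_-}{\sqrt{(r_++r_-)^2+4h^2}} .$$

In both formulas, each term is a factor with argument in $(-\pi/2,0]$ times a factor with argument in $[0,\pi/2)$. So $\operatorname{Re}g>0$, and $\mathcal U$ is continuous with positive real part on $\Delta_1\ge h$.

At large $|\Delta|$ in this half-plane, Eq. (5) gives the convergent Laurent series $T=2\Delta+(\xi^2+s^2)/\Delta+O(\Delta^{-3})$. Hence

$$\mathcal U=2\Delta+J/\Delta+O(\Delta^{-3}),\qquad J=6t^2+\mu^2+4\alpha^2 .\tag{12}$$

Thus $\operatorname{Re}\mathcal U(h+iy)$ is positive, continuous and tends to $2h$, which gives the bounds on $U_\pm$.

The minimum principle for the bounded harmonic function $\operatorname{Re}(\mathcal U-2\Delta)$ gives $\operatorname{Re}\mathcal U\ge U_-+2(\Delta_1-h)$. By continuity, $\operatorname{Re}\mathcal U$ takes every value above $U_-$, and conjugating $\Delta$ if necessary makes $\gamma\geq0$. This proves statement 1.

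For $U_1>U_+$, interpolate linearly between $\mathcal U-U$ and $2\Delta-U$ on the boundary of a large half-disc. On the straight side both have negative real part, and on the arc their difference is small. No zero crosses the boundary, so the argument principle gives statement 2.

As $\gamma\to\infty$, any conventional solution has $|\Delta|\to\infty$, because $\mathcal U$ is bounded on bounded sets. Equation (12) has a unique inverse near infinity,

$$\Delta=U/2-J/U+O(U^{-3}).\tag{13}$$

Its real part tends to $U_1/2$, which proves statement 3. The leading term of Eq. (13) was found at $\alpha=h=0$ in Ref. [5].

Substituting Eq. (13) into Eq. (7) gives

$$\lim_{\gamma\to\infty}\Delta E=\frac{U_*-U_1}{4},\qquad U_*=4\left\langle\max\left(|\xi|,\sqrt{h^2+s^2}\right)\right\rangle .\tag{14}$$

The strong-loss state is therefore an MSF for $2h<U_1<U_*$ and an SF for $U_1>U_*$. Since $U_*$ is nondecreasing in $\alpha$, SOC can only widen this MSF window, in line with the numerical trend in Ref. [15]. For the values $U_1=4t$ and $\mu=0$ used there, the state exists for $h<2t$ and is absent for $h>2t$. It is metastable, because $U_*\ge4\langle|2t\cos k_z|\rangle=16t/\pi$.

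### C. Chern numbers

On a gapped $k_z$ plane, the eigenspace with $\operatorname{Re}E<0$ has a Chern number $C$, which is unchanged by gapped deformations [18,19]. By Eq. (8), the plane is gapped exactly when $m_{\mathbf k}$ has no zero in the region $s\le|\Delta_2|$. *For every such plane, up to an overall orientation,*

$$C(k_z)=\sum_{\mathbf K\in\{0,\pi\}^2}\cos K_x\cos K_y\;\Theta\!\left(-m_{(\mathbf K,k_z)}\right).\tag{15}$$

To see this, let $\ell$ run from 1 to 0 in the deformation

$$\Delta_2\to\ell\Delta_2,\qquad \xi\to\xi\sqrt{\frac{h^2+\ell^2\Delta_2^2}{h^2+\Delta_2^2}} .$$

It multiplies $m_{\mathbf k}$ by a positive number and shrinks the region $s\le|\Delta_2|$, so the gap stays open. It ends at the Hermitian model of Ref. [12], with pairing $\Delta_1$ and a rescaled dispersion $\xi'$.

In that model, hold $\xi'$ fixed and raise the field from zero, where $C=0$ by time reversal. The gap closes once at each $\mathbf K$, when the field reaches $e=\sqrt{\xi_{\mathbf K}'^2+\Delta_1^2}$. This happens below the actual field precisely when $m_{(\mathbf K,k_z)}<0$. The two crossing levels form a Dirac Hamiltonian with mass $e-h$ and off-diagonal element $(\Delta_1/e)(s_x-is_y)$. Each crossing changes $C$ by the sign of $\partial(s_x,s_y)/\partial(k_x,k_y)=4\alpha^2\cos K_x\cos K_y$, which gives Eq. (15).

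The four points $\mathbf K$ carry three values of $\xi$, spaced by $4t$, with the middle value occurring twice. It follows that $C=0$ exactly when the four values of $m$ have the same sign. This has two consequences.

*A nonzero Chern number requires $\Delta_1<h$ and $|\Delta_2|<2\alpha$.* If $\Delta_1\geq h$, then $m$ is never negative. If $|\Delta_2|\ge2\alpha$, the region $s\le|\Delta_2|$ contains the lines joining the four points, so $m$ has the same sign at all of them. In particular, the reentrant branch (13) is never topological.

*The TSF is always gapless in three dimensions.* On the lines $s=0$, $m$ depends only on $\xi$, and $\xi$ fills the whole interval $[-6t-\mu,6t-\mu]$. If $m$ takes both signs on these lines, it also vanishes on one of them.

For $\Delta_1<h$ and $|\Delta_2|<2\alpha$, define

$$\tilde h=\sqrt{h^2-\Delta_1^2},\qquad \tilde t=t\sqrt{1-\Delta_2^2/4\alpha^2}.$$

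As an example, take the plane $\mu+2t\cos k_z=0$. It is gapped with $|C|=2$ if and only if

$$2(t-\tilde t)<\tilde h<2(t+\tilde t)\quad\text{and}\quad \tilde h\sqrt{1+\Delta_2^2/h^2}<4t .\tag{16}$$

Indeed, we need $m<0$ around $(0,\pi)$ and $(\pi,0)$, and $m>0$ around $(0,0)$ and $(\pi,\pi)$. On a contour of constant $c=\sqrt{1-s^2/4\alpha^2}$, the largest $|\xi|$ near the first pair is $2t(1-c)$, and the smallest near the second pair is $2t(1+c)$. Now $b(1-c)$ increases with $s$, while $b(1+c)$ is log-concave in $c$ and so is smallest at an endpoint. Evaluating at $s=0$ and $s=|\Delta_2|$ gives Eq. (16). The high-symmetry criterion detects only the last of its three inequalities.

### D. Majorana surface arcs

Consider the half-space $j\equiv j_x\ge1$ with uniform $\Delta$. Take $k_y\in\{0,\pi\}$ and set $\tilde\mu=\mu+2t\cos k_y+2t\cos k_z$. *A normalizable state with complex energy exactly zero exists if and only if*

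$$\Delta_1<h,\qquad|\Delta_2|<2\alpha,\qquad|\tilde h-2\tilde t|<|\tilde\mu|<\tilde h+2\tilde t,\tag{17}$$

*and it is then unique.* Thus $\Delta_2$ enters the Hermitian criterion only through the replacement $t\to\tilde t$.

We adapt the root counting and chiral winding number used for Hermitian systems [12,13,20]. At these $k_y$, Eq. (3) holds in a fixed basis with $p=2\alpha\sin k_x$, so the two blocks can be treated separately. For a wave function proportional to $\beta^j$,

$$\xi=-t(\beta+\beta^{-1})-\tilde\mu,\qquad p=-i\alpha(\beta-\beta^{-1}).$$

Let $a(\beta)$ and $d(\beta)$ be the diagonal entries of $Q_+$. The quartic $\beta^2(ad-h^2)$ has leading and constant coefficients $t^2+\alpha^2\ne0$. Its roots give all bulk solutions, namely $\beta^j(h,a(\beta))^T$ and the $\beta$ derivatives of this vector at multiple roots.

Suppose that $n$ roots lie in $|\beta|<1$, and impose $\psi_{j=0}=0$. This condition always has rank $\min(n,2)$, for the following reasons.

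- If two distinct roots gave parallel vectors at $j=0$, they would share $a$, and also $d=h^2/a$. They would then share $\xi$ and $p$, which determine $\beta$.
- At a multiple root, $(h,a)$ and $(0,a')$ are parallel only if $a'=0$. Then $(ad)'=0$ forces $d'=0$, so $\xi'=p'=0$. This would require both $\beta^2=1$ and $\beta^2=-1$.

The block $Q_+$ therefore has $\max(n-2,0)$ zero modes. The same argument applies to $Q_-$, whose roots are the reciprocals of those of $Q_+$. If no root lies on the unit circle, then $n=2+W$, where $W$ is the winding number of $\det Q_+(k_x)$. The total number of zero modes is then $|W|$.

Now $\operatorname{Im}\det Q_+=2\Delta_1(\Delta_2+2\alpha\sin k_x)$. For $|\Delta_2|\ge2\alpha$ this does not change sign, so $W=0$. Otherwise the curve crosses the real axis twice, in opposite directions, at the values $(\tilde\mu\pm2\tilde t)^2+\Delta_1^2-h^2$. So $|W|=1$ if these have opposite signs, which is Eq. (17), and $W=0$ if they have the same sign. Finally, the cases with a root on the unit circle are limits of cases with $W=0$. They have no zero mode, because having three roots strictly inside the circle is an open condition. This completes the proof.

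As $k_z$ varies, the modes form arcs that end on the projections of the exceptional rings (11). On a gapped plane with $|\Delta_2|<2\alpha$, the two crossing values have the signs of $m$ at $K_x=0$ and $K_x=\pi$. Comparison with Eq. (15) shows that the number of zero modes at $k_y=0$ and $\pi$ together equals $|C|$.

Since $\tilde\mu$ ranges over $[\mu-4t,\mu+4t]$, these arcs are present exactly when

$$0<\Delta_1<h,\qquad|\Delta_2|<2\alpha,\qquad\bigl|\tilde h-|\mu|\bigr|<4t+2\tilde t .\tag{18}$$

The couplings that admit a superfluid with such arcs are therefore the image of the explicit region (18) under $U=1/G(\Delta)$.

### E. Topological superfluid at weak coupling

We now fix $h$ with $\bigl|h-|\mu|\bigr|<6t$. We assume that the Fermi surface $u=0$ is regular, meaning that $\nabla u\neq0$ on it. This excludes only finitely many $h$. Define

$$\rho=\left\langle\frac{s^2}{b}\,\delta(u)\right\rangle=\frac12\sum_\pm\left\langle\frac{s^2}{h^2+s^2}\,\delta(\xi\pm b)\right\rangle>0 .\tag{19}$$

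The Appendix proves that $G$ is bounded on $\{\Delta_1>0,\ |\Delta|\ge\delta\}$ for each $\delta>0$. It also proves that, for a constant $\omega_c>0$,

$$G(\Delta)=\rho\ln(\omega_c/\Delta)+o(1)\qquad(\Delta\to0),\tag{20}$$

uniformly in $|\arg\Delta|<\pi/2$.

The first fact forces every solution to satisfy $\Delta\to0$ as $|U|\to0$. The second then shows that *every solution obeys*

$$\Delta=\omega_c\,e^{-1/(\rho U)}[1+o(1)],\qquad \arg\Delta=\theta_U+o(1),\qquad\theta_U\equiv\frac{\gamma}{2\rho|U|^2}.\tag{21}$$

Fix $\eta>0$ and let $|U|$ be small enough. If $\theta_U\ge\pi/2+\eta$, Eq. (21) contradicts $\Delta_1>0$, so the gas is normal.

If $\theta_U\le\pi/2-\eta$, a solution exists. To see this, write the gap equation for $\zeta=\ln\Delta$ as $\zeta=\zeta_0+r(\zeta)$, where $\zeta_0=\ln\omega_c-1/(\rho U)$. The remainder $r$ is continuous by Sec. III A and uniformly small by Eq. (20). The right side thus maps the disc $|\zeta-\zeta_0|\le\eta/2$ into itself, and Brouwer's theorem gives a fixed point.

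All these solutions are topological. They satisfy Eq. (18), because $\tilde h\to h$ and $\tilde t\to t$. They also have planes with $C\neq0$. Indeed, the lines $s=0$ contain points with $|\xi|<h$ and points with $|\xi|>h$. If no plane contained both kinds, continuity would give a plane on which three distinct values of $\xi$ all have modulus $h$, which is impossible. A generic plane containing both kinds is gapped for small $\Delta$, and Eq. (15) gives $C\ne0$.

To decide stability, note that $\operatorname{Re}T$ is continuous and piecewise analytic along the ray $\ell\Delta$, $0\le\ell\le1$. Integrating Eq. (6) along this ray and using Eq. (20) gives

$$\Delta E=\operatorname{Re}\left\{\Delta^2\left[G(\Delta)-\int_0^1 2\ell\,G(\ell\Delta)\,d\ell\right]\right\}=-\frac\rho2|\Delta|^2\left[\cos2\theta_U+o(1)\right].\tag{22}$$

The weak-coupling phase diagram is therefore as follows, with boundaries exact to leading order as $|U|\to0$.

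| Loss rate | Phase |
|---|---|
| $0\le\gamma<\tfrac{\pi}{2}\rho U_1^2$ | stable TSF |
| $\tfrac{\pi}{2}\rho U_1^2<\gamma<\pi\rho U_1^2$ | metastable TSF |
| $\gamma>\pi\rho U_1^2$ | normal |

Setting $h=0$ in Eq. (19) gives the ordinary density of states per spin, and $\theta_U=\pi/2$ then reproduces the semicircle of Refs. [5,6].

In a field, SOC enters through the weight $s^2/(h^2+s^2)$. Suppose that $\mu\pm h$ avoid the van Hove energies $\pm2t$ and $\pm6t$. At small $\alpha$, Eq. (19) gives $\rho\propto\alpha^2$, so weak SOC *shrinks* the normal phase, opposite to the zero-field trend in Ref. [15]. At large $\alpha$ the Fermi surface contracts around the lines $s=0$, and rescaling $k_x$ and $k_y$ gives $\rho\propto\alpha^{-2}$. The TSF therefore tolerates the most loss at intermediate SOC.

## IV. Summary

We have determined the gap closings, Chern numbers and zero-energy surface arcs of the Rashba–Zeeman lattice superfluid for every complex order parameter. Two-body loss opens the Weyl nodes into Fermi discs with exceptional rims. The Majorana arcs stay at exactly zero energy throughout the region (18). At weak coupling, the self-consistent TSF passes through a metastable regime and disappears at $\gamma\simeq\pi\rho U_1^2$. At strong loss, a conventional superfluid exists above the threshold $U_1=2h$ and is stable above $U_1=U_*$.

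These results hold within the framework of Ref. [15]: mean-field theory without quantum jumps, at fixed $\mu$ and with uniform pairing. Outside the weak-coupling limit, we have classified the topology of any solution with $\Delta_1\le h$, but we have not counted these solutions or ordered their energies. That problem and finite-momentum pairing remain open.

## Appendix: Estimates for the gap function

### 1. Proof of Eq. (20)

It suffices to consider a sequence with $\varepsilon=|\Delta|\to0$, $\Delta_2\ge0$ and $\arg\Delta\to\theta\in[0,\pi/2]$. Fix a large $L$ and split the zone at $|u|=L\varepsilon$.

**Outer region.** For $|u|>L\varepsilon$, Eq. (5) gives $R^2=u^2+O(\varepsilon^2)$. Since $E_+\to|\xi|+b>0$ uniformly and $\operatorname{Re}E_-\ge0$, the correct root is $R=|u|+O(\varepsilon^2/|u|)$. Hence $T=T_0+O(\varepsilon^2/|u|)$ and

$$g=\frac{\Theta(u)}{T_0}+\frac{s^2}{T_0|u|}+O\!\left(\frac{\varepsilon^2}{|u|^3}\right).$$

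Regularity of the Fermi surface gives $\langle\delta(u-u')\,s^2/T_0\rangle=\rho/2+O(|u'|)$ for small $u'$. This region thus contributes $-\rho\ln(L\varepsilon)+c_0+O(L^{-2})+o(1)$, with $c_0$ real and independent of $L$ and $\theta$.

**Inner region.** Use $v=u/\varepsilon\in[-L,L]$ and a point on the Fermi surface as coordinates. Almost everywhere,

$$\varepsilon g\to\frac{s^2}{2b\sqrt{v^2+4s^2e^{2i\theta}}} .$$

The root lies in the closed first quadrant, by Eq. (9) and $E_0\to b^2>h^2$.

To pass to the limit in the integral, note that $\max_\pm|q_\pm|\ge\max(|u+\Delta^2|,\,2s\varepsilon)$. Equation (6) then gives

$$\varepsilon|g|\le\text{const}\Bigl(1+\sum_\pm|q_\pm/\varepsilon|^{-1/2}\Bigr).$$

Because $s$ is Lipschitz, $\operatorname{Re}q_\pm/\varepsilon$ has slope $1+O(\varepsilon)$ in $v$. So $\varepsilon g$ is bounded in $L^{3/2}$, and Vitali's theorem applies. The $v$ integral yields

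$$\left\langle\delta(u)\frac{s^2}{b}\left(\ln\frac Ls-i\theta\right)\right\rangle+O(L^{-2}).$$

The terms in $\ln L$ cancel between the two regions, and letting $L\to\infty$ gives Eq. (20). The same bounds give $\langle|g|\rangle=O(|\ln\varepsilon|)$, which justifies the exchange of integrals in Eq. (22).

### 2. Boundedness for $|\Delta|\ge\delta$

At large $|\Delta|$, Eq. (6) gives $g=O(1/|\Delta|)$. Bounded $\Delta$ with $\Delta_1\ge h/2$ is covered by continuity. It remains to treat $0<\Delta_1<h/2$ with $\delta\le|\Delta|\le\delta^{-1}$. Below, $\lesssim$ hides constants that are uniform on this set.

Equation (6) gives $|g|\lesssim|E_0R|^{-1}\lesssim\prod_{i=0,\pm}|\xi^2-X_i|^{-1/2}$, where

$$X_0=-h^2\Delta^2/b^2,\qquad X_\pm=h^2-(\Delta\pm is)^2 .$$

All $|X_i|$ are bounded away from zero, and

$$X_+-X_-=-4is\Delta,\qquad X_0-X_\pm=(s\Delta\pm ib^2)^2/b^2 .$$

The first difference is small only for small $s$, where the second is close to $-h^2$. So at most two of the three numbers $|\xi^2-X_i|$ are small at once.

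If those two are $d_1\le d_2$, then $d_2\ge|X_i-X_j|/2$, so $(d_1d_2)^{-1/2}\lesssim|X_i-X_j|^{-1/10}d_1^{-9/10}$. With $a_n(s)$ denoting the six numbers $\pm\operatorname{Re}\sqrt{X_i}$, we obtain

$$|g|\lesssim w(s)\sum_n|\xi-a_n(s)|^{-9/10},\qquad w=s^{-1/10}+\bigl|s^2-|\Delta_2|s+h^2\bigr|^{-1/5}.$$

For bounded real $A$, one has $\int dk_z\,|\cos k_z-A|^{-9/10}\lesssim\sum_\pm|A\mp1|^{-2/5}$. We must therefore bound the average of $w\,|Y-A(s)|^{-2/5}$, where $Y=\cos k_x+\cos k_y$ and $A(s)$ is a bounded real function. Put $\nu=s^2/4\alpha^2$, and recall that $\int d\phi\,|\cos\phi-B|^{-2/5}$ is bounded uniformly in real $B$.

- For $\nu>1$, write $(\cos k_x,\cos k_y)=\sqrt{2-\nu}\,(\cos\phi,\sin\phi)$. Then $Y=\sqrt{2(2-\nu)}\cos(\phi-\pi/4)$, and the $\phi$ integral is $\lesssim(2-\nu)^{-1/5}$.
- For $\nu<1$, write $(\sin k_x,\sin k_y)=\sqrt\nu\,(\cos\phi,\sin\phi)$. Then $(Y^2-2+\nu)^2=4(1-\nu)+\nu^2\sin^22\phi$. The left side is Lipschitz in $Y$, so $|Y-A|\gtrsim|\nu^2\cos4\phi-B(\nu)|$ for some real $B(\nu)$. The $\phi$ integral is $\lesssim\nu^{-4/5}$.

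In both cases $dk_x\,dk_y\lesssim|1-\nu|^{-1/2}d\nu\,d\phi$. Therefore

$$\langle|g|\rangle\lesssim\int_0^2 w\;\nu^{-4/5}\,|1-\nu|^{-1/2}\,(2-\nu)^{-1/5}\,d\nu .$$

The weight $w$ adds an exponent $1/20$ at $\nu=0$. It adds a total exponent of at most $2/5$ at points bounded away from $\nu=0$. Every combined exponent is thus at most $9/10$, and the integral is uniformly bounded.
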